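# A short proof of Hamilton's theorem on finitary group cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton proved that the cohomology of a locally (polycyclic-by-finite) group commutes with filtered colimits in all large degrees if and only if the group has finite virtual cohomological dimension and every non-trivial finite subgroup has finitely generated normalizer. We give a short proof from textbook facts. Its main step is to follow the support of one cohomology class in a coset space. The proof also shows that the hypothesis is needed in only one positive degree.

## 1. Introduction

The functor $H^n(G,-)$ on $\mathbb ZG$-modules is *finitary* if it commutes with filtered colimits. A group is *locally (polycyclic-by-finite)* if all its finitely generated subgroups are polycyclic-by-finite.

**Theorem.** *For a locally (polycyclic-by-finite) group $G$, the following are equivalent.*

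1. *$H^n(G,-)$ is finitary for all sufficiently large $n$.*
2. *$H^n(G,-)$ is finitary for some $n\ge1$.*
3. *$G$ has finite virtual cohomological dimension, and $N_G(F)$ is finitely generated for every non-trivial finite subgroup $F$.*

### Previous work

The equivalence of (1) and (3) is Theorem A of Hamilton [H]. His proof is the only one I know of.

For (1) ⇒ (3) he starts from a theorem of Kropholler [K, Theorem 2.1]: a group in the class $\mathbf{LH}\mathfrak F$ with infinitely many finitary degrees has finite subgroups of bounded order and a finite-dimensional classifying space for proper actions. That theorem uses complete cohomology, the module of bounded functions, transfinite induction, and the construction of Kropholler and Mislin [KM]. Hamilton then applies the structure theory of elementary amenable groups [HL, W]. He treats normalizers separately, using the Cornick–Kropholler criterion for finite projective dimension [CK] and the Künneth formula. His converse uses the structure theory again, two results of [KM], and [CK].

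### What is new

The proof below uses none of these results.

The main new step is in §2. One elementary lemma about one cohomology class shows that the normalizers are finitely generated and that the Hirsch length is bounded. The same class bounds the orders of the finite subgroups. This replaces both Kropholler's theorem and Hamilton's normalizer argument.

This step also needs only one finitary degree. The resulting implication (2) ⇒ (1) appears to be new. It fails for general $\mathbf{LH}\mathfrak F$-groups, as Houghton's groups show [K, §2].

The other two steps use classical ideas. In §3 an induction on polycyclic-by-finite groups, in the spirit of Mal'cev, replaces the structure theory. As in [H], it counts complements using $H^1$. In §4 the converse follows from one exact sequence, a chain-level form of Brown's comparison of a singular set with a poset of subgroups (cf. [B, Chapters IX–X]).

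Two devices in §2 also appear in [K]: approximating a module by modules induced from finitely generated subgroups, and detecting $|F|$ by Tate cohomology.

### Textbook facts

Write $h(K)$ for the Hirsch length of $K$. A group is *poly-$\mathbb Z$* if it has a finite subnormal series with infinite cyclic factors. Tensor products are over $\mathbb Z$, with the diagonal action. Besides basic homological algebra we use the following.

**(F1)** Subgroups of a polycyclic-by-finite group $K$ are polycyclic-by-finite, hence finitely generated. The group $K$ has a normal poly-$\mathbb Z$ subgroup of finite index. If $K$ is infinite, it has a normal subgroup isomorphic to $\mathbb Z^r$ for some $r\ge1$ [R, §5.4].

**(F2)** Polycyclic-by-finite groups are of type $\mathrm{FP}_\infty$, so all their cohomology functors are finitary. A poly-$\mathbb Z$ group $K$ has $\operatorname{cd}K=h(K)$ [Bi; B, Chapter VIII].

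**(F3)** If $A$ is central of finite index $k$ in $C$, then $c\mapsto c^k$ is a homomorphism $C\to A$, the transfer [R, §10.1]. A finite subgroup of $\mathrm{GL}_r(\mathbb Z)$ embeds in $\mathrm{GL}_r(\mathbb Z/3)$ (Minkowski).

**(F4)** If $\operatorname{vcd}G<\infty$, there is a finite-dimensional $G$-CW-complex $E$ with finite stabilizers such that $E^F$ is contractible for every finite $F\le G$. This is Serre's product construction [B, VIII.3 and VIII.11], which is also used in [H].

From now on, $G$ is locally (polycyclic-by-finite).

## 2. The support of a universal class

**Proposition 1.** *Suppose that $H^n(G,-)$ is finitary for some $n\ge1$. Then:*

- *every non-trivial finite subgroup of $G$ has finitely generated normalizer;*
- *the finitely generated subgroups of $G$ have bounded Hirsch length;*
- *the finite subgroups of $G$ have bounded order.*

We first construct the class. Let $P\to\mathbb Z$ be a free resolution over $\mathbb ZG$. Put $\Omega=\operatorname{coker}(P_{n+1}\to P_n)$, and let $\omega\in H^n(G,\Omega)$ be the class of the projection $P_n\to\Omega$. For any $K\le G$ and any $\mathbb ZK$-module $M$, every cocycle in $\operatorname{Hom}_K(P_n,M)$ factors through $\Omega$. So every class in $H^n(K,M)$ is the image of $\omega|_K$ under some $K$-map $\Omega\to M$.

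As $H$ runs through the finitely generated subgroups of $G$, the $G$-sets $G/H$ form a filtered system whose colimit is a point. Hence
$$\Omega=\varinjlim_H\ \mathbb Z[G/H]\otimes\Omega .$$
Since $H^n(G,-)$ is finitary, there is a finitely generated $H$ such that $\omega$ is the image of a class
$$u\in H^n(G,\mathbb ZX\otimes\Omega),\qquad X=G/H .$$
Fix $H$ and $u$. For every $K\le G$ we have:

$(*)$ *An integer that annihilates $u|_K$ annihilates $H^n(K,M)$ for all $M$.*

If $K$ is finitely generated, its cohomology commutes with direct sums by (F2). Thus
$$H^n(K,\mathbb ZX\otimes\Omega)=\bigoplus_{O}H^n(K,\mathbb ZO\otimes\Omega),$$
where $O$ runs through the $K$-orbits in $X$. Define the *support* $S(K)\subseteq X$ to be the union of the orbits at which $u|_K$ has a non-zero component.

**Lemma 2.** *Let $K\le L$ be finitely generated subgroups of $G$.*

- (a) *$S(K)$ is a finite union of $K$-orbits, and is non-empty if $H^n(K,-)\ne0$.*
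- (b) *$S(K)$ is invariant under $N_G(K)$.*
- (c) *$S(K)\subseteq S(L)$.*

*Proof.* (a) An element of a direct sum has finitely many non-zero components. If $S(K)$ is empty, then $u|_K=0$, so $H^n(K,-)=0$ by $(*)$.

(b) An element $g\in N_G(K)$ acts on $\operatorname{Hom}_K(P,\mathbb ZX\otimes\Omega)$ by $(gf)(p)=gf(g^{-1}p)$. In cohomology this carries the summand for $O$ isomorphically onto the summand for $gO$. It fixes $u|_K$, because $u$ is represented by a $G$-map.

(c) The class $u|_L$ is represented by a cocycle with values in $\mathbb Z[S(L)]\otimes\Omega$. The same cocycle represents $u|_K$. ∎

*Proof of Proposition 1.* Each stabilizer $G_x$, for $x\in X$, is conjugate to $H$. For a finite subgroup $F$, dimension shifting in Tate cohomology gives
$$H^n(F,\Omega)\cong\widehat H^0(F,\mathbb Z)=\mathbb Z/|F|. \tag{$**$}$$

*Normalizers.* Let $F\ne1$ be finite. By $(**)$, (a) and (b), the set $S(F)$ is finite, non-empty and $N_G(F)$-invariant. For $x\in S(F)$, the subgroup $N_G(F)\cap G_x$ therefore has finite index in $N_G(F)$. It is finitely generated by (F1), and hence so is $N_G(F)$.

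*Hirsch length.* Suppose that a finitely generated subgroup has Hirsch length $\ell>n$. It contains a series
$$1=K_0\lhd K_1\lhd\dots\lhd K_\ell$$
with infinite cyclic factors. As $\operatorname{cd}K_n=n$, (a) provides a point $x\in S(K_n)$.

Let $n\le i<\ell$. By (c), $x\in S(K_i)$. By (a) and (b), the infinite group $K_{i+1}/K_i$ permutes the finitely many $K_i$-orbits in $S(K_i)$. So some element of $K_{i+1}\setminus K_i$ preserves the orbit $K_ix$. Multiplying it by an element of $K_i$, we may assume that it fixes $x$. Thus $(G_x\cap K_{i+1})/(G_x\cap K_i)$ is infinite cyclic.

This holds for $\ell-n$ values of $i$, so $\ell\le n+h(G_x)=n+h(H)$.

*Finite subgroups.* Let $e$ be the index of a torsion-free normal subgroup of finite index in $H$, and let $F\le G$ be finite. For each $x\in X$, the order of $F_x=F\cap G_x$ divides $e$. By Shapiro's lemma, the summand of $H^n(F,\mathbb ZX\otimes\Omega)$ at the orbit of $x$ is $H^n(F_x,\Omega)$, which is annihilated by $e$ since $n\ge1$. Hence $e\,u|_F=0$. By $(*)$ and $(**)$, $|F|$ divides $e$. ∎

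## 3. Bounded Hirsch length and bounded torsion

**Lemma 3.** *Given integers $d\ge0$ and $e\ge1$, there is an integer $b$ with the following property. Let $K$ be polycyclic-by-finite with $h(K)\le d$, and suppose that its finite normal subgroups have order at most $e$. Then $K$ has a normal poly-$\mathbb Z$ subgroup of index at most $b$, and at most $b$ conjugacy classes of finite subgroups.*

*Proof.* "Bounded" will mean bounded in terms of $d$ and $e$. We use induction on $d$, for all $e$ at once. If $K$ is finite, then $|K|\le e$ and the claim is clear.

Otherwise choose a normal subgroup $A_0\cong\mathbb Z^r$ with $1\le r\le d$. Let $B/A_0$ be the largest finite normal subgroup of $K/A_0$. We first find a subgroup $A\cong\mathbb Z^r$ that is normal in $K$ and has *bounded* index in $B$.

The subgroup $C=C_B(A_0)$ is normal in $K$, and $|B:C|\le3^{r^2}$ by (F3). The kernel $T$ of the transfer $C\to A_0$ consists exactly of the elements of finite order in $C$. It meets $A_0$ trivially, so it is a finite normal subgroup of $K$. Thus $|T|\le e$, and $C/T\cong\mathbb Z^r$.

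It follows that $C$ is generated by at most $e+r$ elements. Each has at most $e$ conjugates in $C$, because $C/T$ is abelian. So the centre $Z$ of $C$ has index at most $e^{e+r}$ in $C$. Since $Z\cong\mathbb Z^r\times(Z\cap T)$, the subgroup
$$A=\{z^{|T|}:z\in Z\}$$
is isomorphic to $\mathbb Z^r$ and has index at most $e^{r+1}$ in $Z$. It is normal in $K$, as required.

The group $K/B$ has no non-trivial finite normal subgroup. So every finite normal subgroup of $K/A$ lies in $B/A$ and has bounded order, and the induction hypothesis applies to $K/A$. The preimage of a normal poly-$\mathbb Z$ subgroup of bounded index in $K/A$ is such a subgroup of $K$.

The induction hypothesis also shows that the finite subgroups $Q$ of $K/A$ have bounded order and fall into boundedly many conjugacy classes. A finite subgroup of $K$ with image $Q$ is a complement to $A$ in the preimage of $Q$. If such complements exist, their $A$-conjugacy classes correspond to the elements of $H^1(Q,A)$ [B, IV.2]. This group is a subquotient of $\mathbb Z^{r|Q|}$ annihilated by $|Q|$, so its order is at most $|Q|^{r|Q|}$. This bounds the number of conjugacy classes in $K$. ∎

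**Proposition 4.** *Suppose that the finitely generated subgroups of $G$ have Hirsch length at most $d$, and that its finite subgroups have order at most $e$. Then $G$ has finitely many conjugacy classes of finite subgroups, and $\operatorname{vcd}G\le d+1$.*

*Proof.* Lemma 3 applies with the same $b$ to every finitely generated $K\le G$. Any $b+1$ finite subgroups of $G$ lie in one such $K$, so two of them are conjugate.

Put $m=b!$, and write $K^m$ for the subgroup generated by the $m$th powers in $K$. If $W\lhd K$ is poly-$\mathbb Z$ of index at most $b$, then $K^m\le W$. The group $W/K^m$ has exponent dividing $m$ and a subnormal series with at most $d$ cyclic factors. Hence $|K:K^m|\le bm^d$.

Let $N=G^m$, the directed union of the subgroups $K^m$. Any $bm^d+1$ elements of $G$ lie in one $K$, so two of them agree modulo $N$. Thus $N$ has finite index in $G$.

Every finitely generated subgroup of $N$ is poly-$\mathbb Z$ of Hirsch length at most $d$. It therefore has derived length at most $d$ and can be generated by $d$ elements. So $N$ is soluble, and in each factor of its derived series every finitely generated subgroup can be generated by $d$ elements. An abelian group with this property has finite torsion-free rank and finitely many elements of each finite order, so it is countable. Hence $N$ is countable.

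Write $N$ as the union of finitely generated subgroups $N_1\le N_2\le\cdots$. Since $\mathbb Z=\varinjlim\mathbb Z[N/N_i]$, there is an exact sequence
$$0\to\bigoplus_i\mathbb Z[N/N_i]\to\bigoplus_i\mathbb Z[N/N_i]\to\mathbb Z\to0,$$
whose first map is $gN_i\mapsto gN_i-gN_{i+1}$. Each $\mathbb Z[N/N_i]$ has projective dimension at most $\operatorname{cd}N_i\le d$ over $\mathbb ZN$. Therefore $\operatorname{cd}N\le d+1$. ∎

## 4. Proof of the theorem

The implication (1) ⇒ (2) is trivial. Propositions 1 and 4 give (2) ⇒ (3).

Assume (3), and let $N$ be a subgroup of finite index with $\operatorname{cd}N<\infty$. Finite subgroups of $G$ have order at most $|G:N|$. By (F1) and (F2), finitely generated subgroups have Hirsch length at most $\operatorname{cd}N$. By Proposition 4, $G$ has finitely many conjugacy classes of finite subgroups.

Let $\Lambda_j$ be the set of chains $F_0<\dots<F_j$ of non-trivial finite subgroups, with $G$ acting by conjugation. Choose $s\ge0$ such that $\Lambda_j$ is empty for $j>s$. Each $\Lambda_j$ has finitely many orbits, since there are finitely many choices for $F_j$ up to conjugacy and each has finitely many subgroups. The stabilizer $G_\sigma$ of a chain $\sigma$ lies in $N_G(F_j)$, so it is polycyclic-by-finite. By (F2), the functor
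$$\operatorname{Ext}^n_{\mathbb ZG}(\mathbb Z\Lambda_j,-)\cong\bigoplus_{\sigma\in G\backslash\Lambda_j}H^n(G_\sigma,-) \tag{$\dagger$}$$
is finitary for every $n$.

**An exact sequence.** Take $E$ as in (F4), and let $E'$ be the subcomplex of cells with non-trivial stabilizer. Using cellular chains, put
$$D_j=\bigoplus_{(F_0<\dots<F_j)\in\Lambda_j}C_*(E^{F_j}).$$
Each $E^{F_j}$ is contractible, so the homology of $D_j$ is $\mathbb Z\Lambda_j$, concentrated in degree $0$. Consider the sequence of chain complexes of $\mathbb ZG$-modules
$$0\to D_s\to\dots\to D_0\to C_*(E)\to C_*(E,E')\to0. \tag{$\ddagger$}$$
The map $D_j\to D_{j-1}$ is the alternating sum of the maps that delete one member of the chain and keep the cell of $E$. The map $D_0\to C_*(E)$ is the sum of the inclusions.

This sequence is exact. As a sequence of abelian groups, it is a direct sum over the cells $c$ of $E$, and there are two cases.

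- If $G_c=1$, the summand is the identity map $\mathbb Zc\to\mathbb Zc$ between the last two terms.
- If $G_c\ne1$, the summand is the augmented simplicial chain complex of the poset of non-trivial subgroups of $G_c$. This poset has the largest element $G_c$, so its order complex is a cone and the summand is exact.

**Conclusion.** Let $P\to\mathbb Z$ be a free resolution over $\mathbb ZG$. For a non-negative chain complex $C$ of $\mathbb Z$-free $\mathbb ZG$-modules, $P\otimes C$ is a complex of free $\mathbb ZG$-modules, and $P\otimes C\to C$ is a quasi-isomorphism. Call $C$ *good* if
$$M\longmapsto H^n\operatorname{Hom}_G(P\otimes C,M)$$
is finitary for all large $n$. A short exact sequence of such complexes gives a long exact sequence of these functors. Filtered colimits are exact, so by the five lemma, if two of the three complexes are good, so is the third.

Each $D_j$ is good by $(\dagger)$, because $P\otimes D_j$ is a free resolution of $\mathbb Z\Lambda_j$. The complex $C_*(E,E')$ consists of free $\mathbb ZG$-modules, so it is homotopy equivalent to $P\otimes C_*(E,E')$. Its functors therefore vanish for $n>\dim E$, and it is good too.

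Breaking $(\ddagger)$ into short exact sequences, whose terms are all $\mathbb Z$-free, we conclude that $C_*(E)$ is good. Since $E$ is contractible, $P\otimes C_*(E)$ is a free resolution of $\mathbb Z$. Thus $H^n(G,-)$ is finitary for all large $n$, which is (1). ∎
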